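\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Nearly optimal bounds in the Danzer--Rogers problem for conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set which meets every region of area $\eps$ cut out of the unit square by three conics must have $\gg \eps^{-1}\log(1/\eps)/\log\log(1/\eps)$ points. Hence the $\eps$-net theorem is sharp for Lebesgue measure up to the iterated logarithm, and for well separated nets we remove this factor too. These bounds come from the construction of a large empty hyperbolic region in an arbitrary set of points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{R}$ be a family of measurable subsets of $[0,1]^2$. A finite set $P\subset[0,1]^2$ is an \emph{$\eps$-net} for $\mathcal{R}$ if it meets every member of area at least $\eps$. Write $\mathcal{N}(\mathcal{R},\eps)$ for the least size of such a set. If $\mathcal{R}$ is the family of sets defined by a bounded number of polynomial inequalities of bounded degree, then it has bounded VC-dimension, and the theorem of Haussler and Welzl \cite{HW} gives
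\begin{equation}\label{eq:HW}
 \mathcal{N}(\mathcal{R},\eps)\ll_{\mathcal{R}} \frac1\eps\log\frac1\eps .
\end{equation}
Danzer and Rogers asked whether $O(1/\eps)$ points suffice for convex sets, or equivalently for ellipses. By work of Solomon and Weiss \cite{SW}, this is the same as Danzer's question of 1965: can a set of finite density meet every convex set of area one? Boshernitzan and Conway asked the same for sets whose points are a fixed distance apart. See Adiceam \cite{Ad} for a survey.

Behind these problems lies a more basic one. Is the logarithm in \eqref{eq:HW} needed, when the measure is area, for \emph{any} family of bounded algebraic complexity? We show that essentially all of it is needed once hyperbolas are allowed as well as ellipses. Let $\mathcal{C}$ be the family of subsets of $[0,1]^2$ defined by at most three inequalities $f\ge0$ with $\deg f\le2$.

\begin{theorem}
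For all sufficiently small $\eps>0$,
\[
 \frac1\eps\cdot\frac{\log(1/\eps)}{\log\log(1/\eps)}\ll \mathcal{N}(\mathcal{C},\eps)\ll\frac1\eps\log\frac1\eps .
\]
Moreover, if the points of an $\eps$-net for $\mathcal{C}$ have mutual distances at least $s$, then $s^{-2}\gg\eps^{-1}\log(1/\eps)$.
\end{theorem}

In particular, a net of $N$ points with mutual distances $\gg N^{-1/2}$ cannot improve on the order of magnitude in \eqref{eq:HW}. For general nets we have not removed the factor $\log\log(1/\eps)$. The empty regions that we find are not convex, so Danzer's original question remains open.

Earlier superlinear lower bounds are of two kinds. In the first, the sets are simple but the measure is designed for the purpose. Alon \cite{Al} obtained a slightly superlinear bound for lines. Pach and Tardos \cite{PT} reached the order \eqref{eq:HW} for half-spaces in $\R^4$, and Hoshen and Samotij \cite{HS} recently reached it for lines. In these constructions the measure is carried by a finite set that depends on $\eps$. In the second kind, the measure is area but the family has infinite VC-dimension. This is the case for the quasi-rectangles of Pach and Tardos \cite{PT0} and the stair-convex sets of Bukh, Matou\v{s}ek, and Nivasch \cite{BMN}. These two results are the closest to ours. For area and a family of bounded complexity, the best bound that we know in the literature is the trivial $\gg1/\eps$. That is the true order for axis-parallel rectangles \cite{SS}.

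Our empty regions are hyperbolic crosses $|uv|\le\delta$. Such a cross is essentially a union of $\log(1/\delta)$ rectangles of area $\delta$, one of each dyadic shape. We search for its centre with a weight. If $E$ is the set of centres for which the cross contains a point of $P$, and $W$ is a probability density, then
\begin{equation}\label{eq:crit}
 \int_E W<1
\end{equation}
implies that an empty cross exists. For $N$ points, the choice $W=1$ allows $\delta\asymp1/(N\log N)$, which yields only the trivial bound. We construct a weight that vanishes on most of $E$ and yet has bounded averages over the rectangles of every shape. It is modelled on the Riesz products of Hal\'asz \cite{Ha} and Temlyakov \cite{Te}.

For $p=(p_1,p_2)$ and an angle $\theta$, put
\[
 x_\theta(p)=p_1\cos\theta+p_2\sin\theta,\qquad y_\theta(p)=-p_1\sin\theta+p_2\cos\theta .
\]
The two statements behind Theorem 1 are as follows.

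\begin{theorem}
There is an absolute constant $c>0$ with the following property. For every set $P$ of $N\ge16$ points in the plane there are an angle $\theta$ and numbers $a,b\in[0,1)$ such that
\[
 |x_\theta(p)-a|\,|y_\theta(p)-b|\ge\frac{c}{N\log\log N}\qquad\text{for all }p\in P .
\]
\end{theorem}

\begin{theorem}
There are absolute constants $c,x_0>0$ with the following property. Let the points of $Y\subset\R^2$ have mutual distances at least $1$, and let $T\ge2$ be a power of two. Then there are $b\in[0,T)$ and $\theta\in[0,1)$ such that
\[
 |y-b-\theta x|>c/x\qquad\text{for all }(x,y)\in Y\text{ with }x_0\le x<T .
\]
\end{theorem}

A square grid shows that the right side in Theorem 2 cannot be larger than a constant times $1/N$. For lattices, empty crosses of that size go back to Davenport \cite{Da}. Since Theorem 2 uses only rigid motions, it has a consequence for congruent copies of a single body. For large $T$, let $X_T$ be the star-shaped set $|uv|\le\lambda$, $u^2+v^2\le T^2$, with $\lambda$ chosen so that the area is one.

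\begin{corollary}
If $Y\subset\R^2$ meets every congruent copy of $X_T$, then every disc of radius $3T$ contains $\gg T^2\log T/\log\log T$ points of $Y$.
\end{corollary}

For comparison, Bambah and Woods \cite{BW} constructed a set that meets every convex set of area one and has $O(T^2\log T)$ points in the disc of radius $T$ about the origin.

\section{Theorems 2 and 3 imply Theorem 1}

The upper bound is \eqref{eq:HW}. Let $P$ be an $\eps$-net for $\mathcal{C}$ with $N$ points. Considering vertical strips shows that $N\gg1/\eps$, so $N$ is large. Apply Theorem 2 to the set $4(P-(\frac12,\frac12))$. We obtain orthonormal coordinates $(u,v)$, whose origin is within $\sqrt2/4$ of the centre of the square, such that $P$ misses the set
\[
 |uv|\le\delta,\qquad \delta=\frac{c}{32N\log\log N}.
\]
The intersection of this set with $[0,1]^2$ belongs to $\mathcal{C}$. Since the square $0\le u,v\le1/12$ lies in $[0,1]^2$, the area of this intersection is at least $\delta\log(1/(144\delta))$. Therefore $\eps\gg\log N/(N\log\log N)$, and the lower bound follows.

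Next suppose that the points of $P$ are at least $s$ apart. Then $s^2\ll1/N\ll\eps$. Apply Theorem 3 to $Y=s^{-1}P$, with $T$ the largest power of two not exceeding $1/(4s)$. The region
\[
 (x-x_0)(T/2-x)\ge0,\qquad 0\le x(y-b-\theta x)\le c
\]
lies in $[0,1/s]^2$, misses $Y$, and has area $c\log(T/(2x_0))$. After rescaling we get $\eps\gg s^2\log(1/s)\gg s^2\log(1/\eps)$. This proves Theorem 1.

For the Corollary, note that $\lambda\le1$ and that $X_T$ has area at least $\lambda\log(T^2/(2\lambda))$. Hence $\lambda\ll1/\log T$. We may assume that the disc is centred at the origin and contains at most $N$ points of $Y$, where $N\ge16$. Apply Theorem 2 to these points, scaled by $1/T$. Every copy of $X_T$ centred within $\sqrt2\,T$ of the origin lies in the disc, and so contains one of the points. Thus $c/(N\log\log N)\le\lambda/T^2$, which gives the result.

\section{Some notation and definitions}

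Implied constants are absolute. We write $|E|$ for the area of a set and $\#E$ for its cardinality. The Fourier transform is $\hat f(\xi)=\int f(z)e^{-2\pi i\xi\cdot z}\,dz$. A \emph{dyadic square} is a set $[kd,(k+1)d)\times[ld,(l+1)d)$ with $k,l\in\mathbb{Z}$ and $d\in2^{\mathbb{Z}}$.

Let $U=[0,1)^2$. For integers $i,k\ge0$, let $\D(i,k)$ be the partition of $U$ into half-open rectangles of width $2^{-i}$ and height $2^{-k}$. Let $E_{i,k}$ be the operator that replaces a function by its average on each member of $\D(i,k)$. Then
\begin{equation}\label{eq:EE}
 E_{i,k}E_{i',k'}=E_{\min(i,i'),\min(k,k')} .
\end{equation}
Once an integer $n$ has been fixed, a \emph{$j$-cell} means a member of $\D(j,n-j)$, where $0\le j\le n$. All cells have area $2^{-n}$.

\section{Initial manipulations}

Here we put Theorem 2 into dyadic form. Let $\kappa>0$ be a small absolute constant. By adding points and adjusting $c$, we may assume that $N$ is large in terms of $\kappa$. Let $n\ge4$ be the least even integer with $2^{-n}N\log n\le\kappa$, and put
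\[
 \delta=2^{-n},\qquad \ell=\lceil4\log_2n\rceil,\qquad q=2^\ell,\qquad \tau=\frac1{512\ell}.
\]
Then
\begin{equation}\label{eq:par}
 q\ge n^4,\qquad N\delta\ell\ll\kappa,\qquad \delta\gg\frac{\kappa}{N\log\log N}.
\end{equation}
Fix integers $0=j_0<j_1<\dots<j_M=n$ with $2\ell\le j_{k+1}-j_k\le4\ell$. Call $j$ \emph{interior} if $j_1\le j<j_{M-1}$.

For a given $\theta$, let $E$ be the set of $(a,b)\in U$ such that $|x_\theta(p)-a||y_\theta(p)-b|<\delta$ for some $p\in P$. We must choose $\theta$ so that $E\ne U$. For $0\le j<n$, the \emph{shadow} $\Sigma_j(p)$ is the union of the $j$-cells that meet the rectangle
\[
 |x_\theta(p)-a|\le2^{-j},\qquad |y_\theta(p)-b|\le2^{j+1-n}.
\]
It consists of at most $15$ cells, and its points satisfy
\begin{equation}\label{eq:sh}
 |x_\theta(p)-a|\le2\cdot2^{-j},\qquad |y_\theta(p)-b|\le3\cdot2^{j-n}.
\end{equation}
Splitting according to the size of $|x_\theta(p)-a|$, we find that
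\begin{equation}\label{eq:cover}
 E\subset E'\cup\bigcup_{0\le j<n}\ \bigcup_{p\in P}\Sigma_j(p).
\end{equation}
Here $E'$ is the union over $p\in P$ of the strips $|y_\theta(p)-b|\le\delta$ and $|x_\theta(p)-a|\le\delta$ in $U$. It is covered by at most $6N$ cells.

The plan is as follows. Lemma 2 produces a weight that vanishes on the shadows, provided that they are sparse in every row and every column of $q$ cells. Lemma 3 shows that, for a suitable $\theta$, this is nearly true for the points of $P$ that do not lie in clusters. A cluster can block a row completely. However, as $j$ varies, it soon becomes either too thin to matter or so thick that its shadows overlap heavily. Each point is therefore troublesome for only $O(\ell)$ of the $n$ shapes.

\section{Lemmas}

Lemmas 1 to 3 are used for Theorem 2, and Lemmas 4 and 5 for Theorem 3. The first is a bounded form of Hall's theorem.

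\begin{lemma}
Let $\mu,\nu$ be probability measures on finite sets $X,X'$, and let $F\subset X\times X'$. Suppose that $\nu\{x':(x,x')\in F\}\le1/4$ whenever $\mu(x)>0$, and that $\mu\{x:(x,x')\in F\}\le1/4$ whenever $\nu(x')>0$. Then there is a probability measure $\pi\le4\,\mu\otimes\nu$ on $X\times X'$ with marginals $\mu,\nu$ and with $\pi(F)=0$.
\end{lemma}

\begin{proof}
Join a source to each $x$ with capacity $\mu(x)$, and join each $x'$ to a sink with capacity $\nu(x')$. For $(x,x')\notin F$, join $x$ to $x'$ with capacity $4\mu(x)\nu(x')$. We need a flow of value one. By the max-flow min-cut theorem, it suffices to show that
\[
 4\,(\mu\otimes\nu)((A\times A')\setminus F)\ge\mu(A)+\nu(A')-1
\]
for all $A\subset X$ and $A'\subset X'$. We may assume that the right side is positive and, by symmetry, that $\nu(A')>1/2$. The left side is then at least $4\mu(A)(\nu(A')-1/4)\ge\mu(A)$.
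\end{proof}

We now construct the weight. In a Riesz product, the factors are prescribed and have mean one in each variable separately. Here factors with the analogous property are supplied by Lemma 1.

\begin{lemma}
For each interior $j$, let $S_j$ be a union of $j$-cells such that
\begin{equation}\label{eq:sparse}
 E_{j-\ell,n-j}1_{S_j}\le\tau\qquad\text{and}\qquad E_{j,n-j-\ell}1_{S_j}\le\tau .
\end{equation}
Then there is a probability density $W$ on $U$ that vanishes on every $S_j$ and satisfies $E_{j,n-j}W\le64$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Put $S_j=\emptyset$ if $j$ is not interior. Define
\[
 F_k=\bigcup_{j_k\le j<j_{k+1}}S_j,\qquad A_k=E_{j_k,n-j_k},\qquad C_k=E_{j_k,n-j_{k+1}}.
\]
Note that $F_0=F_{M-1}=\emptyset$. By \eqref{eq:EE}, for any $j$ and $k$ we have $C_k1_{S_j}=E_{i,i'}1_{S_j}$, where $i\le j$, $i'\le n-j$, and $i+i'\le n-2\ell$. Either $i\le j-\ell$ or $i'\le n-j-\ell$, so \eqref{eq:sparse} gives
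\begin{equation}\label{eq:Ck}
 C_k1_{S_j}\le\tau .
\end{equation}

For $0<k<M$, let $\Gamma_k$ be the union of the $j_k$-cells on which $A_k(1_{F_{k-1}}+1_{F_k})>1/16$. We have $C_{k-1}A_k=C_{k-1}$ and $C_kA_k=C_k$. Thus Markov's inequality and \eqref{eq:Ck} show that both $C_{k-1}1_{\Gamma_k}$ and $C_k1_{\Gamma_k}$ are at most $16\cdot8\ell\tau=1/4$.

The $j_k$-cells inside a member of $\D(j_{k-1},n-j_{k+1})$ form a grid, in which $C_{k-1}$ averages over rows and $C_k$ averages over columns. Apply Lemma 1 to each such grid, with uniform marginals. We obtain a function $V_k$, constant on $j_k$-cells, such that
\[
 0\le V_k\le4,\qquad V_k=0\text{ on }\Gamma_k,\qquad C_{k-1}V_k=C_kV_k=1 .
\]
Set $V_0=V_M=1$.

Now let $0\le k<M$ and $R\in\D(j_k,n-j_{k+1})$. The $j_k$-cells cut $R$ into horizontal strips, and the $j_{k+1}$-cells cut it into vertical strips. Since $C_kV_k=C_kV_{k+1}=1$, the functions $V_k$ and $V_{k+1}$ define probability measures on these two sets of strips. The set $F_k\cap R$ is a union of intersections of a horizontal and a vertical strip. It occupies at most $1/16$ of any strip of positive weight. As $V_k,V_{k+1}\le4$, Lemma 1 applies again. It gives a probability density $G_k$ on $U$, constant on members of $\D(j_{k+1},n-j_k)$, such that
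\[
 0\le G_k\le4V_kV_{k+1}\le64,\qquad G_k=0\text{ on }F_k,
\]
and such that $A_kG_k=V_k$ and $A_{k+1}G_k=V_{k+1}$.

We regard $G_k$ as the law of an intersecting pair formed by a $j_k$-cell and a $j_{k+1}$-cell. Consecutive laws have the same marginal on the cell that they share. Hence there is a Markov chain of cells $Z_0,\dots,Z_M$ in which $(Z_k,Z_{k+1})$ has law $G_k$. Write $Z_k=I_k\times J_k$. Since consecutive cells intersect, the dyadic intervals $I_k$ decrease and the $J_k$ increase. So the rectangle $I_M\times J_0$ lies in every $Z_k$.

Choose a point uniformly in this random rectangle, and let $W$ be its density. The member of $\D(j_{k+1},n-j_k)$ containing the point is $Z_k\cap Z_{k+1}$. Therefore $E_{j_{k+1},n-j_k}W=G_k$ for every $k$, which implies both assertions.
\end{proof}

The next lemma compares the number of points in a thin rectangle with its local average. Comparisons of this kind appear in Roth's work on Heilbronn's problem \cite{Ro}, and the gain from averaging over directions is as in Kaufman \cite{Ka}. Fix an even integrable function $\psi\ge0$ with $\psi\ge1$ on $[-4,4]$ and with $\hat\psi$ supported in $[-1,1]$. A rescaled Fej\'er kernel will do.

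\begin{lemma}
Let $G$ be a set of at most $N$ points, and let $m(d)$ be the largest number of them in a dyadic square of side $d$. Let $\alpha_1,\alpha_2,d_0\in2^{\mathbb{Z}}$, put $\alpha=\min(\alpha_1,\alpha_2)$, and define
\[
 f_\theta(a,b)=\sum_{p\in G}\psi\Big(\frac{x_\theta(p)-a}{\alpha_1}\Big)\psi\Big(\frac{y_\theta(p)-b}{\alpha_2}\Big).
\]
Then $f_\theta=g_\theta+e_\theta$, where $0\le g_\theta\ll\alpha_1\alpha_2\,m(d_0)/d_0^2$ and
\[
 \int_0^{2\pi}\!\!\int_{\R^2}|e_\theta|^2\,da\,db\,d\theta\ll N\alpha_1\alpha_2\,\alpha\sum_{\substack{d\in2^{\mathbb{Z}}\\ d\ge\alpha/2}}\min\Big(1,\frac{d_0}d\Big)^2\frac{m(d)}d .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the counting measure on $G$, and let $\chi_r$ be the uniform probability density on the disc of radius $r$ about the origin. Take $g_\theta=f_\theta*\chi_{d_0}$. The first bound follows from $\mu*\chi_{d_0}\ll m(d_0)/d_0^2$. By Plancherel's theorem,
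\[
 \int|e_\theta|^2=(\alpha_1\alpha_2)^2\int|\hat\mu(\xi)|^2\,|1-\hat\chi_{d_0}(\xi)|^2\,\big|\hat\psi(\alpha_1x_\theta(\xi))\hat\psi(\alpha_2y_\theta(\xi))\big|^2\,d\xi .
\]
The last factor is bounded, and it vanishes for $|\xi|>2/\alpha$. For fixed $\xi$, it is nonzero only on a set of $\theta$ of measure $\ll1/(\max(\alpha_1,\alpha_2)|\xi|)$. Also $|1-\hat\chi_{d_0}(\xi)|\ll\min(1,d_0|\xi|)$. The integral over $\theta$ is therefore
\[
 \ll\alpha_1\alpha_2\,\alpha\int_{|\xi|\le2/\alpha}|\hat\mu(\xi)|^2\min(1,d_0|\xi|)^2\,\frac{d\xi}{|\xi|}.
\]
Split this into the annuli $1/(2d)<|\xi|\le1/d$. We have $\hat\chi_{d/10}\ge1/2$ for $|\xi|\le1/d$, and so
\[
 \int_{|\xi|\le1/d}|\hat\mu|^2\le4\int(\mu*\chi_{d/10})^2\ll N\,m(d)/d^2 .
\]
Summing over $d$ completes the proof.
\end{proof}

For Theorem 3 we need a criterion for a Cantor construction to be nonempty. It is a variant of those of Peres and Schlag \cite{PS} and of Badziahin and Velani \cite{BV}, and we prove it by the potential method of Erd\H{o}s and Selfridge \cite{ES}. Let $T=2^J$ and $\Omega=[0,T)\times[0,1)$. For $i\ge-J$, the \emph{boxes of level $i$} are the members of the partition of $\Omega$ into half-open rectangles with sides $2^{-i}$ and $\min(1,4^{-i})$. We write $i(C)$ for the level of a box $C$.

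\begin{lemma}
Let $\lambda>1$. Suppose that finitely many boxes are forbidden, and that each is charged to a box that strictly contains it. Suppose that for every box $C$,
\begin{equation}\label{eq:cost}
 \sum_{C'\text{ charged to }C}\lambda^{i(C')-i(C)}\frac{|C'|}{|C|}\le1-\frac1\lambda .
\end{equation}
Then some point of $\Omega$ lies in no forbidden box.
\end{lemma}

\begin{proof}
Let $\Phi(C)$ be the sum in \eqref{eq:cost}, extended over all forbidden $C'\subset C$ that are charged to $C$ or to a larger box. The box $\Omega$ is not forbidden, and $\Phi(\Omega)\le1$.

Suppose that $C$ is not forbidden and $\Phi(C)\le1$. For a box $C_1\subset C$ of the next level, consider the part of $\Phi(C_1)$ that is charged to boxes strictly containing $C_1$. Its average over $C_1$ is $\Phi(C)/\lambda$. Choose $C_1$ for which it is at most $1/\lambda$. Then $C_1$ is not forbidden, since otherwise this part would be at least $1$. Moreover $\Phi(C_1)\le1$ by \eqref{eq:cost}. Continue beyond the level of the smallest forbidden box, and take any point of the box reached.
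\end{proof}

The last lemma says that a random shear improves the regularity of a point set. Fix an absolute constant $K_0$, to be specified in Section 7. Put $B=2^m$. A finite set $Z$ of points $(\rho,\varphi)\in(1/2,1]\times\R$ is \emph{$m$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] In the grid of half-open rectangles of width $B^{-0.45}$ and height $B^{0.55}$ with a vertex at the origin, each rectangle contains at most $K_0B^{0.1}$ points of $Z$.
\item[(R2)] No two distinct points of $Z$ have coordinate differences with $|\Delta\rho|\le B^{-0.55}$ and $|\Delta\varphi|\le2B^{0.45}$.
\end{enumerate}

\begin{lemma}
Let $m\ge10$, $m'=\lfloor m/10\rfloor$, $B=2^m$, $B_1=2^{m'}$, and $\Theta\ge B$. Let $Z$ be $m$-regular and contained in $|\varphi|\le3\Theta$. Choose $u$ uniformly from an interval of length $\Theta$ and, independently, choose $v$ uniformly from an interval of length $B$ containing $0$. Put
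\[
 Z(u,v)=\{(\rho,\varphi-u-v\rho):(\rho,\varphi)\in Z,\ |\varphi-u-v\rho|\le3B_1^2\}.
\]
Then the least number of points whose removal makes $Z(u,v)$ an $m'$-regular set has expectation $\ll B_1^{2-1/20}$.
\end{lemma}

\begin{proof}
Write $\xi=B^{-0.45}$ and $\eta=B\xi=B^{0.55}$. By (R1) we have $\#Z\ll\Theta$. Consider a parallelogram of width $a$, with two vertical sides of length $H$ and two sides of slope at most $B$ in absolute value. Covering it by grid rectangles, we see that it contains at most
\begin{equation}\label{eq:para}
 K_0(a+2\xi)(H+4\eta)
\end{equation}
points of $Z$.

Call two distinct points \emph{close} if $|\Delta\rho|\le\xi$. For fixed $p\in Z$ and $0<t\le B^{0.45}$, we claim that
\begin{equation}\label{eq:close}
 \sum_{p'\text{ close to }p}\mathbb{P}\big(|\Delta\varphi-v\Delta\rho|\le t\big)\ll tB^{-0.35}.
\end{equation}
Indeed, a nonzero term has $|\Delta\varphi|\le t+B|\Delta\rho|\le2\eta$, so there are $O(B^{0.1})$ such terms. By (R2), each has $|\Delta\rho|>B^{-0.55}$, and is therefore at most $2t/(B|\Delta\rho|)\le2tB^{-0.45}$.

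We first restore (R2) at the new scale. Put $t=2B_1^{0.45}$ and fix $p$. For $r\ge\xi$, only $O(r^2B)$ points $p'$ with $r<|\Delta\rho|\le2r$ can satisfy $|\Delta\varphi-v\Delta\rho|\le t$, and each does so with probability $O(t/(Br))$. Sum over $r=\xi,2\xi,4\xi,\dots$ up to $B_1^{-0.55}$ and add \eqref{eq:close}. The expected number of $p'$ that violate the new condition (R2) together with $p$ is then $\ll B_1^{-0.1}$. For each $v$, the image of $p$ belongs to $Z(u,v)$ with probability at most $6B_1^2/\Theta$. Hence removing all points that occur in violating pairs costs $O(B_1^{1.9})$ points on average.

We next restore (R1). The new grid has width $\xi_1=B_1^{-0.45}$ and height $t=B_1^{0.55}\le B^{0.055}$. Fix one of its columns, and let $Z_1$ be the part of $Z$ in that column, so that $\#Z_1\ll\xi_1\Theta$. With $H=B^{0.65}$, put
\[
 D(u,v)=\sum_{Z_1}1_{[0,t)}(\varphi-u-v\rho),\qquad \overline D(u,v)=\frac tH\sum_{Z_1}1_{[0,H)}(\varphi-u-v\rho).
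\]
By \eqref{eq:para},
\begin{equation}\label{eq:Dbar}
 \overline D\le K_0\xi_1t\big(1+O(B^{-0.1})\big)=K_0B_1^{0.1}+O(1).
\end{equation}
Let $g$ be the autocorrelation of $1_{[0,t)}-(t/H)1_{[0,H)}$. Then
\[
 \int_\R(D-\overline D)^2\,du=\sum_{p,p'\in Z_1}g(\Delta\varphi-v\Delta\rho).
\]
The function $g$ is supported in $[-H,H]$ and has integral zero. It satisfies $\int|g|\le4t^2$ and $|g|\le t1_{[-t,t]}+3t^2/H$. Fix $p$ and average over $v$.

The term $p'=p$ is $O(t)$. Only $O(\xi H)$ close points contribute, so by \eqref{eq:close} their total is $\ll t^2B^{-0.35}+t^2\xi$. For the other points, let $g_1$ be the primitive of $g$ that is supported in $[-H,H]$. Thus $|g_1|\le4t^2$. If $v_1<v_2$ are the endpoints of the range of $v$, the average of $g(\Delta\varphi-v\Delta\rho)$ is
\[
 \frac{g_1(\Delta\varphi-v_1\Delta\rho)-g_1(\Delta\varphi-v_2\Delta\rho)}{B\,\Delta\rho}.
\]
By \eqref{eq:para}, for $r\ge\xi$ this is nonzero for only $O(rH)$ points with $r<|\Delta\rho|\le2r$. The points that are not close to $p$ therefore contribute $\ll t^2HB^{-1}\log B$.

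All three contributions are $O(t)$. It follows that $\mathbb{E}(D-\overline D)^2\ll\xi_1t=B_1^{0.1}$, wherever the range of $u$ is placed. By \eqref{eq:Dbar}, we need to remove on average $O(B_1^{0.05})$ points from each rectangle of the new grid. Only $O(B_1^{1.9})$ of these rectangles meet $(1/2,1]\times[-3B_1^2,3B_1^2]$, and the lemma follows.
\end{proof}

\section{Proof of Theorem 2}

\subsection{Sorting the points}
We use the notation of Section 4, and begin with a Calder\'on--Zygmund decomposition. Put $K=2^{17}$. A dyadic square $S$ is \emph{heavy} if $\#(P\cap S)>KN|S|$. Each $p\in P$ lies in a unique maximal heavy square, whose side we denote by $s(p)$. The maximal heavy squares are disjoint, so their total area is at most $1/K$.

For $h>0$, we say that $p$ is \emph{$h$-crowded} if it lies in a heavy square $S$, of side $d$ say, such that
\begin{equation}\label{eq:crowd}
 \#(P\cap S)\ge n\max(1,d/h).
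\end{equation}
This property persists when $h$ increases.

Given $j$, let $w$ and $h$ be the longer and the shorter side of a $j$-cell. Thus $wh=\delta$. For interior $j$, we divide the points into four types:
\begin{enumerate}
\item $s(p)\ge w$;
\item $s(p)<w$, and $p$ is $h$-crowded;
\item $s(p)<w/q$, and $p$ is not $qh$-crowded;
\item all remaining points.
\end{enumerate}
If $j$ is not interior, every point has type 4. The types do not depend on $\theta$. Let $E_\nu$ be the union of the shadows $\Sigma_j(p)$ over all $j$ and all $p$ that have type $\nu$ for that $j$.

\subsection{Choice of the angle and the weight}
Fix an interior $j$, and let $G$ be the set of points of type 3. In the notation of Lemma 3,
\begin{equation}\label{eq:md}
 m(d)\le KNd^2\quad(d\ge w/q),\qquad m(d)\le KNd^2+n+\frac{nd}{qh}\quad(\text{all }d).
\end{equation}
Indeed, a square of side at least $w/q$ that meets $G$ is not heavy, and a heavy square that meets $G$ fails \eqref{eq:crowd} with $qh$ in place of $h$.

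Apply Lemma 3 with $d_0=w/q$, and with $(\alpha_1,\alpha_2)$ equal to $(q2^{-j},2^{j-n})$ or to $(2^{-j},q2^{j-n})$. In both cases $\alpha_1\alpha_2=q\delta$ and $h\le\alpha\le qh$. By \eqref{eq:md} and \eqref{eq:par} we have $g_\theta\ll qN\delta\ll\kappa q/\ell$. If $\kappa$ is small enough, this gives
\begin{equation}\label{eq:g}
 g_\theta\le\tau q/30 .
\end{equation}
There are $O(n)$ powers of two between $\alpha/2$ and $d_0$, so \eqref{eq:md} also gives
\[
 \alpha\sum_{d\ge\alpha/2}\min\Big(1,\frac{d_0}d\Big)^2\frac{m(d)}d\ll N\alpha d_0+n+\frac{n^2\alpha}{qh}\ll n^2 .
\]
Thus the mean of $\int|e_\theta|^2$ over $\theta$ is $O(qn^2)$. We fix an angle $\theta$ for which the sum of these integrals, over all interior $j$ and both choices of $(\alpha_1,\alpha_2)$, is $O(qn^3)$.

Each member $R$ of $\D(j-\ell,n-j)$ or $\D(j,n-j-\ell)$ consists of $q$ cells, and its sides are one of the two pairs $(\alpha_1,\alpha_2)$. Call $R$ \emph{overfull} if more than $\tau q$ of these cells lie in $\bigcup_{p\in G}\Sigma_j(p)$. In that case more than $\tau q/15$ points of $G$ have shadows meeting $R$. By \eqref{eq:sh}, each of them contributes at least $1$ to $f_\theta$ throughout $R$. Hence $e_\theta\ge\tau q/30$ on $R$, by \eqref{eq:g}. Let $T_j$ be the union of the overfull rectangles. Chebyshev's inequality yields
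\begin{equation}\label{eq:Tj}
 \sum_j|T_j|\ll\frac{qn^3}{(\tau q)^2}\ll\frac{\ell^2}n .
\end{equation}

The sets $S_j=\bigcup_{p\in G}\Sigma_j(p)\setminus T_j$ satisfy \eqref{eq:sparse}. Let $W$ be the weight given by Lemma 2. For every $j$ and every union $A$ of $j$-cells,
\begin{equation}\label{eq:W}
 \int_AW\le64|A| .
\end{equation}
It remains to bound the four integrals $I_\nu=\int_{E_\nu}W$.

\subsection{Estimation of $I_1$}
Let $p$ have type 1, and let $S$ be its maximal heavy square, of side $s$. Then $s\ge w\ge2^{-n/2}$. We view $S$ in the coordinates $(x_\theta,y_\theta)$. By \eqref{eq:sh}, the shadow of $p$ lies within distance $4s$ of $S$. The $(n/2)$-cells are squares of side $2^{-n/2}\le s$, so those that meet the shadow lie within distance $6s$ of $S$. They are thus contained in the concentric square of side $13s$. Consequently $E_1$ is covered by $(n/2)$-cells of total area at most $169/K$, and
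\[
 I_1\le64\cdot169/K<1/12 .
\]

\subsection{Estimation of $I_2$}
Fix $j$. For each point $p$ of type 2, choose a heavy square $S$ containing $p$ and satisfying \eqref{eq:crowd}. Its side is $d\le s(p)<w$. The maximal squares among those chosen are disjoint, and they contain all points of type 2. By \eqref{eq:sh}, the shadows of all points of such a square $S$ lie in one rectangle of area
\[
 \ll w\max(h,d)=\delta\max(1,d/h)\le\delta\,\#(P\cap S)/n .
\]
The union of the shadows of type 2 for this $j$ therefore has area $O(N\delta/n)$. Using \eqref{eq:W} and summing over $j$, we obtain $I_2\ll N\delta$.

\subsection{Estimation of $I_3$ and $I_4$}
The shadows of type 3 lie in $S_j\cup T_j$, and $W$ vanishes on $S_j$. By \eqref{eq:W} and \eqref{eq:Tj}, we have $I_3\ll\ell^2/n$.

Suppose that $p$ has type 4 for an interior $j$. Then either $s(p)<w\le qs(p)$, or $p$ is $qh$-crowded but not $h$-crowded. Each alternative holds for at most $\ell$ pairs $(w,h)$, and each pair comes from at most two values of $j$. At most $8\ell$ values of $j<n$ are not interior. So each point has type 4 at most $12\ell$ times, and \eqref{eq:W} gives $I_4\ll N\delta\ell$.

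\subsection{The final details}
By \eqref{eq:W} we also have $\int_{E'}W\ll N\delta$. Inserting all these bounds in \eqref{eq:cover} and using \eqref{eq:par}, we get
\[
 \int_EW\le\frac1{12}+O(\kappa)+O\Big(\frac{\ell^2}n\Big).
\]
This is less than one when $\kappa$ is a sufficiently small constant and $N$ is large. Thus \eqref{eq:crit} holds, and there is a point $(a,b)\in U\setminus E$. The lower bound for $\delta$ in \eqref{eq:par} now gives Theorem 2. \qed

\section{Proof of Theorem 3}

\subsection{Coordinates}
Let $m_0\ge10$ be a large absolute integer. No implied constant below depends on it. We prove the theorem with $c=2^{-m_0}$ and $x_0=2^{5m_0}$. Recall that $T=2^J$.

Fix $j$ with $5m_0\le j<J$, and let $Y_j$ be the set of $p=(x,y)\in Y$ with $2^j\le x<2^{j+1}$. For $\omega=(b,\theta)\in\Omega$, put
\[
 \rho(p)=\frac{2^j}x,\qquad \varphi(p,\omega)=\frac{4^j(y-b-\theta x)}x .
\]
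Since $x^2\ge4^j$, it suffices to find one $\omega$ such that $|\varphi(p,\omega)|>c$ for all $j$ and all $p\in Y_j$. If $\omega_0=(b_0,\theta_0)$, then
\begin{equation}\label{eq:shear}
 \varphi(p,\omega)=\varphi(p,\omega_0)-u-v\rho(p),\qquad u=4^j(\theta-\theta_0),\quad v=2^j(b-b_0).
\end{equation}

A box of level $j-m$, where $m\le2j$, is said to have \emph{depth} $m$. On such a box, $v$ runs over an interval of length $2^m$, and $u$ runs over an interval of length $\Theta_m=4^{\min(j,m)}$. For $m\ge0$ we have $\Theta_m\ge2^m$. Hence, for $m\ge0$,
\begin{equation}\label{eq:far}
 |\varphi(p,\cdot)|>3\Theta_m\text{ at one point of the box}\ \Longrightarrow\ |\varphi(p,\cdot)|>1\text{ on the box.}
\end{equation}

\subsection{The forbidden boxes}
For this $j$ we declare certain boxes \emph{live}. A live box $C$ of depth $m$ will carry a point $\omega_C\in C$ and a set $Y(C)\subset Y_j$ such that
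\[
 Z(C)=\{(\rho(p),\varphi(p,\omega_C)):p\in Y(C)\}
\]
is $m$-regular and lies in $|\varphi|\le3\Theta_m$.

At the start, every box of depth $m=2j$ is live. Choose $\omega_C=(b,\theta)\in C$ arbitrarily, and let $Y(C)$ consist of all $p\in Y_j$ with $|\varphi(p,\omega_C)|\le3\cdot4^j$. To check regularity, put $B=4^j$, $X_1=2^j\rho$, and $X_2=2^{-j}\varphi$. Then
\[
 x=4^j/X_1,\qquad y=b+\theta x+2^jX_2/X_1 .
\]
This map has a bounded Lipschitz constant on the rectangle $2^{j-1}\le X_1\le2^j$, $|X_2|\le3\cdot2^j$. In the coordinates $(X_1,X_2)$, the rectangles of (R1) are squares of side $B^{0.05}$. The separation of $Y$ therefore gives (R1) with an absolute constant $K_0$, and this is our choice of $K_0$. Two points violating (R2) would be at distance $O(B^{-0.05})$ in the plane, which is impossible when $m_0$ is large.

Now let $C$ be live of depth $m\ge10m_0$. Put $m'=\lfloor m/10\rfloor$ and $B_1=2^{m'}$. Then $m_0\le m'\le j$, so $\Theta_{m'}=B_1^2$. By \eqref{eq:shear} with $\omega_0=\omega_C$, Lemma 5 applies to $Z(C)$ and a uniformly chosen $\omega\in C$.

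A box $C'\subset C$ of depth $m'$ is declared live if it contains a point $\omega$ for which $Z(u,v)$ becomes $m'$-regular after at most $B_1^{2-1/40}$ removals. We take this $\omega$ as $\omega_{C'}$, and the points that remain form $Y(C')$. We then forbid two kinds of boxes.
\begin{enumerate}
\item[(a)] The boxes $C'\subset C$ of depth $m'$ that are not live are forbidden and charged to $C$. By Lemma 5 and Markov's inequality, they make up a proportion $O(B_1^{-1/40})=O(2^{-m/400})$ of $C$.
\item[(b)] Let $C'$ be live. For each removed point $p$, the boxes of level $j$ in $C'$ that meet the set $|\varphi(p,\cdot)|\le1$ are forbidden and charged to $C'$. These boxes lie in $|\varphi(p,\cdot)|\le3$, which has proportion at most $6/B_1^2$ in $C'$. Over all removed points, the proportion is $O(2^{-m'/40})$.
\end{enumerate}
The process stops at live boxes $C$ of some depth $m$ with $m_0\le m<10m_0$. There we forbid a third kind.
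\begin{enumerate}
\item[(c)] For each $p\in Y(C)$, the boxes of level $j+m_0$ in $C$ that meet the set $|\varphi(p,\cdot)|\le c$ are forbidden and charged to $C$. These boxes lie in $|\varphi(p,\cdot)|\le3c$. Since $\#Y(C)\ll\Theta_m$ by (R1), they make up a proportion $O(2^{-m_0})$ of $C$.
\end{enumerate}

Suppose that $\omega$ lies in no forbidden box. By (a), it lies in a live box at every stage. A point $p\in Y_j$ is either discarded at some stage because it is out of range, or removed, or retained to the end. By \eqref{eq:far}, (b), and (c) respectively, we have $|\varphi(p,\omega)|>c$ in each case.

\subsection{The final details}
Carry out this construction for every $j$ with $5m_0\le j<J$. If a box is forbidden more than once, keep only one of its charges. Take $\lambda=2^{1/800}$, and consider a box $C$ of level $i$. It receives charges from a given $j$ only if $m=j-i\ge m_0$. The contributions of (a), (b), and (c) to the sum in \eqref{eq:cost} are then at most a constant times
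\[
 \lambda^m2^{-m/400},\qquad\lambda^m2^{-m/40},\qquad\lambda^{11m_0}2^{-m_0},
\]
and the last occurs only when $m<10m_0$. Each of these is at most $2^{-m/800}$. Summing over $j$, we find that the left side of \eqref{eq:cost} is $O(2^{-m_0/800})$. This is at most $1-1/\lambda$ once $m_0$ is large enough. Lemma 4 now provides a point $\omega\in\Omega$ that lies in no forbidden box, and Theorem 3 follows. \qed

\end{document}
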